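\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{nota}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{obs}[theorem]{Observation}

\DeclareMathOperator{\mi}{mi}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}

\title{On the maximum number of $k$-dominating independent sets:\\
the $\sqrt[9]{6}$ bound and the general case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that an $n$-vertex graph has at most $6^{n/9}$ $2$-dominating
independent sets, with equality exactly for disjoint unions of copies of
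$K_3\square K_3$. This confirms the order of magnitude conjectured by Nagy.
For every $k\geq 3$ we show that the number of $k$-dominating independent sets
is at most $1.573^{n/k}$. The best previous base valid for all $k$ was $1.98$,
and the base cannot be lowered below $1.489$. Both results come from one weighted
counting theorem, proved by induction and an entropy-type inequality. We also
give a construction which refutes Nagy's conjecture for $k=3$.
\end{abstract}

\section{Introduction and background}

Throughout the paper $G=G(V,E)$ is a finite simple graph. We write $d(v)$,
$N(v)$ and $N[v]$ for the degree, the neighborhood and the closed neighborhood
of a vertex $v$, and $N[I]=\bigcup_{v\in I}N[v]$ for $I\subseteq V$.

An independent set $D\subseteq V$ is a \textit{$k$-dominating independent set},
or \textit{$k$-DIS}, if $|N(v)\cap D|\geq k$ for all $v\in V\setminus D$.
The $1$-DISes are the maximal independent sets. The case $k>1$ goes back to
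W\l{}och \cite{wloch}, and Nagy \cite{nagy} asked how many $k$-DISes a graph of
given order can have.

\begin{nota}
The number of $k$-DISes of $G$ is $\mi_k(G)$, and its maximum over all
$n$-vertex graphs is $\mi_k(n)$. We put
$\zeta_k:=\lim_{n\to\infty}\sqrt[n]{\mi_k(n)}$; the limit exists by
\cite{nagy}. The Cartesian product of graphs is denoted by $\square$.
\end{nota}

\begin{obs}[\cite{nagy}]\label{product}
The function $\mi_k(G)$ is multiplicative over the components of $G$.
Consequently $\zeta_k\geq \mi_k(G)^{1/|V(G)|}$ for every nonempty graph $G$.
\end{obs}

Our first theorem determines $\zeta_2$.

\begin{theorem}\label{main1}
Every $n$-vertex graph $G$ satisfies
$$\mi_2(G)\leq 6^{n/9},$$
and equality holds if and only if every component of $G$ is $K_3\square K_3$.
Moreover $\mi_2(n)\geq 0.943\cdot 6^{n/9}$ for $n\geq 120$. In particular
$\zeta_2=\sqrt[9]{6}$.
\end{theorem}

The second one concerns all the remaining values of $k$.

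\begin{theorem}\label{main2}
For every $k\geq 3$ and every $n$,
$$\mi_k(n)\leq 1.573^{\,n/k}.$$
If $k$ is odd, then $\zeta_k^k\geq 6^{2k/(9k+3)}$. For $k=3$ we have
$$1.138<\sqrt[16]{8}\leq\zeta_3<1.153.$$
\end{theorem}

Section 2 reviews the earlier results and the sources of our method. The lower
bounds are proved in Section 3. Section 4 contains the weighted counting
theorem, from which we deduce the upper bounds and the case of equality in
Section 5. What remains open is discussed in Section 6.

\section{Earlier results on the number of $k$-DISes}

The classical theorem of Moon and Moser \cite{moon} gives
$\zeta_1=\sqrt[3]{3}$. For larger $k$ the first estimates were the following.

\begin{theorem}[Nagy \cite{nagy}]
We have $\sqrt[9]{6}\leq\zeta_2\leq\sqrt[5]{3}$, and
$\sqrt{2}\leq\zeta_k^k\leq 2^{k/(k+1)}$ for $k\geq 3$.
\end{theorem}

Nagy's \textit{$\sqrt[9]{6}$-conjecture} states that
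$\mi_2(n)=\Theta(6^{n/9})$, and further that for large $n$ the extremal graphs
consist of copies of $K_3\square K_3$ and at most eight copies of
$K_4\square K_4$. Theorem \ref{main1} proves the first statement in full, and
the second one when $9\mid n$. Nagy also conjectured that $\zeta_3=\sqrt[9]{3}$,
which is refuted by Theorem \ref{main2}, and that $\zeta_k^k=\sqrt2$ for $k>3$.
This last conjecture was disproved by Gerbner, Keszegh, Methuku, Patk\'os and
Vizer.

\begin{theorem}[Gerbner et al.\ \cite{gerbner}]\label{gkmpv}
If $k$ is even, then $\zeta_k^k\geq 6^{2/9}\approx 1.489$. The limit
$\lim_{k\to\infty}\zeta_k^k$ exists and is at least $6^{2/9}$. For every
$k\geq3$,
$$\zeta_k^k\leq 2.053^{1/(1.053+1/k)}<1.98.$$
\end{theorem}

The upper bound here is larger than $1.67$ for each $k\geq 3$, so Theorem
\ref{main2} improves it in the whole range. We are not aware of later
improvements for general graphs; for classes of planar graphs see Taletskii
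\cite{taletskii}.

The upper bounds in \cite{nagy,gerbner} follow F\"uredi \cite{furedi} and branch
in the neighborhood of one vertex of minimum degree. We start from the same
local fact, namely that a $k$-DIS contains either $v$ or $k$ neighbors of $v$,
but we average it over all vertices. Averaging over the element which is exposed
first, combined with the convexity of $x\ln x$, is the idea behind the proofs of
Br\`egman's theorem by Schrijver \cite{schrijver} and Radhakrishnan
\cite{radha}. The connection is natural, since the perfect matchings of a graph
are $2$-DISes of its line graph. Rewarding vertices of small degree in an
induction is familiar from the measure and conquer method \cite{fgk}.

\section{$k$-DISes --- the lower bounds}

We view the vertices of $K_m\square K_m$ as the cells of an $m\times m$ board,
two cells being adjacent if they share a row or a column. The cells of any
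permutation matrix form a $2$-DIS.

The lower bound in Theorem \ref{main1} comes from the construction in
\cite{nagy}. Every $n\geq120$ can be written as $9a+16b$ with integers $a\geq0$
and $0\leq b\leq 8$. Taking $a$ copies of $K_3\square K_3$ and $b$ copies of
$K_4\square K_4$, we get
$$\mi_2(n)\geq 6^a\,24^b=6^{n/9}\left(24\cdot 6^{-16/9}\right)^b
\geq 0.943\cdot 6^{n/9}.$$

\begin{proposition}
We have $\zeta_3\geq\sqrt[16]{8}$.
\end{proposition}

\begin{proof}
In the complement of $K_4\square K_4$ each row is independent, and a cell outside
the row is adjacent to three of its cells. The same holds for the columns. This
gives eight $3$-DISes on $16$ vertices, and Observation \ref{product} applies.
\end{proof}

The next construction is an unbalanced form of the blow-up used in
\cite{gerbner}.

\begin{proposition}
If $k\geq3$ is odd, then $\zeta_k^k\geq 6^{2k/(9k+3)}$.
\end{proposition}

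\begin{proof}
Blow up the cells of $K_3\square K_3$ into independent sets, of size $(k-1)/2$
in the first row and of size $(k+1)/2$ in the other two rows. The resulting graph
has $(9k+3)/2$ vertices. A cell outside a permutation matrix is adjacent to two
of its cells, and these lie in different rows. Their sizes therefore add up to at
least $k$, so the six permutation matrices yield six $k$-DISes.
\end{proof}

\section{$k$-DISes --- a weighted counting theorem}

Fix $k\geq2$. We write $G_v:=G-N[v]$ and $r_v:=1+d(v)/k$. The graph without
vertices has one $k$-DIS, the empty set. The following is immediate from the
definition.

\begin{obs}\label{delete}
Let $D$ be a $k$-DIS of $G$. If $I\subseteq D$, then $D\setminus I$ is a $k$-DIS
of $G-N[I]$. If $y\notin D$, then $D$ is a $k$-DIS of $G-y$.
\end{obs}

We begin with the inequality which replaces branching at a single vertex. Terms
with $p_v=0$ are understood to be $0$.

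\begin{lemma}\label{entropy}
Let $p_v\in[0,1]$ for $v\in V$, and put
$\lambda_v:=p_v+\frac1k\sum_{u\in N(v)}p_u$. If $\lambda_v\geq1$ and
$r_vp_v\leq e$ for every $v$, then
$$\sum_{v\in V}p_v\ln\frac1{p_v}\leq\sum_{v\in V}p_v\ln r_v.$$
\end{lemma}

\begin{proof}
Let $a_{vv}=1$, let $a_{vu}=1/k$ if $uv\in E$, and let $a_{vu}=0$ otherwise.
This matrix is symmetric, $\sum_u a_{vu}=r_v$ and $\sum_u a_{vu}p_u=\lambda_v$.
Since $x\ln(1/x)$ is concave,
$$\sum_u a_{vu}\,p_u\ln\frac1{p_u}\leq\lambda_v\ln\frac{r_v}{\lambda_v}.$$
Multiply by $p_v$ and sum over $v$. By symmetry the left side becomes
$\sum_u\lambda_up_u\ln(1/p_u)$, and hence
$$0\leq\sum_v p_v\,\lambda_v\ln\frac{r_vp_v}{\lambda_v}.$$
For $0<y\leq e$ the function $\lambda\mapsto\lambda\ln(y/\lambda)$ is decreasing
on $[1,\infty)$. Thus the right side is at most $\sum_vp_v\ln(r_vp_v)$.
\end{proof}

The weight of a $k$-DIS will depend on how the neighborhoods of its vertices
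overlap.

\begin{definition}
A \emph{link} is a finite multiset $\cH$ of finite sets, each having at least
$k-1$ elements. The number of its members is $|\cH|$ and their union is
$V(\cH)$. The number of members containing $y$ is $\deg y$, and $\cH-y$ is
obtained by deleting all these members.

If $D$ is a $k$-DIS of $G$ and $v\in D$, then the \emph{link of $v$} is
$$\cH_v:=\big\{(N(u)\cap D)\setminus\{v\}\ :\ u\in N(v)\big\},$$
with one member for each $u\in N(v)$.
\end{definition}

Note that $|\cH_v|=d(v)$ and $V(\cH_v)\subseteq D\setminus\{v\}$. If $v,x\in D$
are distinct, then the link of $x$ with respect to the $k$-DIS $D\setminus\{v\}$
of $G_v$ is $\cH_x-v$.

\begin{definition}
Let $\alpha\geq\frac1{6k}$ and $h(j):=\ln(1+j/k)-\alpha(j+1)$. A function $\eps$
from the links to $[0,\alpha]$ is \emph{$\alpha$-admissible} if
\begin{itemize}
\item[(A1)] deleting a member of a link never decreases $\eps$, and
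\item[(A2)] every link with $|\cH|\geq k$ satisfies
$$T(\cH):=\sum_{y\in V(\cH)}\big(\eps(\cH-y)-\eps(\cH)\big)
\ \geq\ \eps(\cH)+h(|\cH|).$$
\end{itemize}
\end{definition}

\begin{theorem}\label{weighted}
Let $\eps$ be $\alpha$-admissible. For a $k$-DIS $D$ of an $n$-vertex graph $G$
put
$$W(G,D):=\sum_{v\in D}\eps(\cH_v)-\alpha n,\qquad\text{and let}\qquad
Z(G):=\sum_D e^{W(G,D)},$$
where $D$ runs over the $k$-DISes of $G$. Then $Z(G)\leq1$, and in particular
$\mi_k(G)\leq e^{\alpha n}$.

If $Z(G)=1$ and all degrees of $G$ are at least $k$, then (A2) holds with
equality for every link of every $k$-DIS of $G$.
\end{theorem}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. For $v\in D$ let
\begin{align}
\Delta_v(D)&:=W(G_v,D\setminus\{v\})-W(G,D)\notag\\
&\phantom{:}=\alpha(d(v)+1)-\eps(\cH_v)
+\sum_{x\in D\setminus\{v\}}\big(\eps(\cH_x-v)-\eps(\cH_x)\big).\label{delta}
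\end{align}
By (A1) and $\eps\leq\alpha$,
\begin{equation}\label{single}
\Delta_v(D)\geq\alpha\, d(v).
\end{equation}
A vertex $v$ of degree less than $k$ lies in every $k$-DIS. If there is such a
vertex, then \eqref{single} gives $Z(G)\leq Z(G_v)\leq1$. So we may assume that
all degrees are at least $k$. Sum \eqref{delta} over $v\in D$ and collect the
terms belonging to the same link. By (A2),
\begin{equation}\label{total}
\sum_{v\in D}\Delta_v(D)
=\sum_{x\in D}\big(\alpha(d(x)+1)-\eps(\cH_x)+T(\cH_x)\big)
\geq\sum_{x\in D}\ln r_x.
\end{equation}

Suppose that $Z:=Z(G)\geq1$. Choose a random $k$-DIS $D$, taking each one with
probability $e^{W(G,D)}/Z$, and let $p_v$ be the probability that $v\in D$.
If $p_v>0$, then the induction hypothesis gives
$$1\geq Z(G_v)\geq\sum_{D\ni v}e^{W(G,D)+\Delta_v(D)}
=Z\,p_v\,\E\big[e^{\Delta_v(D)}\mid v\in D\big].$$
By Jensen's inequality,
\begin{equation}\label{marginal}
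\ln\frac1{p_v}\geq\ln Z+\E\big[\Delta_v(D)\mid v\in D\big].
\end{equation}

We check the conditions of Lemma \ref{entropy}. Every $k$-DIS contains $v$ or at
least $k$ of its neighbors, so $\lambda_v\geq1$. Next, $\ln(1+y)\leq1+y/6$ for
all $y\geq0$, because $\ln(1+y)-y/6$ is largest at $y=5$. Hence \eqref{single}
and \eqref{marginal} give $\ln(1/p_v)\geq d(v)/(6k)\geq\ln r_v-1$, that is,
$r_vp_v\leq e$.

Now apply Lemma \ref{entropy}, \eqref{marginal} and \eqref{total}, in this order:
\begin{align*}
\sum_vp_v\ln r_v\ \geq\ \sum_vp_v\ln\frac1{p_v}
&\ \geq\ \E|D|\cdot\ln Z+\E\sum_{v\in D}\Delta_v(D)\\
&\ \geq\ \E|D|\cdot\ln Z+\sum_vp_v\ln r_v.
\end{align*}
As $\E|D|>0$, it follows that $Z=1$ and that \eqref{total} is an equality for
every $D$. This proves both statements.
\end{proof}

\section{Proof of the upper bounds of Theorems \ref{main1} and \ref{main2}}

It remains to find admissible functions with a small $\alpha$.

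\subsection{The general case}

Here we let $\eps$ depend only on the number of members.

\begin{proposition}\label{sequence}
Let $\alpha\geq\frac1{6k}$, and let $\eps_0\geq\eps_1\geq\cdots$ be a convex
sequence in $[0,\alpha]$ such that
\begin{equation}\label{seq}
(k-1)\,j\,(\eps_{j-1}-\eps_j)\geq\eps_j+h(j)\qquad\text{for all } j\geq k.
\end{equation}
Then $\mi_k(n)\leq e^{\alpha n}$ for every $n$.
\end{proposition}

\begin{proof}
Put $\eps(\cH):=\eps_{|\cH|}$, so that (A1) holds. If $|\cH|=j$, then convexity
gives $\eps(\cH-y)-\eps(\cH)\geq(\eps_{j-1}-\eps_j)\deg y$. The degrees add up to
at least $(k-1)j$, so \eqref{seq} implies (A2). Theorem \ref{weighted} completes
the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}, upper bounds]
Define the continuous nonincreasing function
$$f(y):=\left\{\begin{array}{ll}\ln2&\text{if }0\leq y\leq1,\\[2pt]
\ln(1+y)/y&\text{if }y\geq1.\end{array}\right.$$
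Let $x:=3.135$ and $A:=f(x)=0.45278\ldots$, and note that $e^A<1.573$. Put
$$F(y):=\int_y^x(f(z)-A)\,dz\quad\text{for }0\leq y\leq x,\qquad
F(y):=0\quad\text{for }y>x.$$
Then $F$ is nonnegative, nonincreasing and convex. Expanding $\ln(1+1/z)$ into a
series, we find
$$\int_1^x\frac{\ln(1+z)}z\,dz
=\frac{\ln^2x}2+\frac{\pi^2}{12}-\sum_{i\geq1}\frac{(-1)^{i-1}}{i^2x^i}
<0.6529+0.8225-0.2964=1.179,$$
where the alternating sum is bounded from below by its first four terms. Since
$Ax=\ln(1+x)$, this yields
$$F(0)<1.179-\ln\frac{1+x}2<0.4527<A.$$

We apply Proposition \ref{sequence} with $\alpha:=A/k$ and $\eps_j:=F(j/k)/k$.
Only \eqref{seq} has to be checked. Let $y:=j/k\geq1$, so that
$h(j)=y(f(y)-A)-A/k$. If $y>x$, then $\eps_j=0$ and $h(j)<0$, and \eqref{seq}
holds. If $y\leq x$, then $\eps_{j-1}-\eps_j\geq(f(y)-A)/k^2$, so the left side
of \eqref{seq} is at least $(1-\frac1k)\,y(f(y)-A)$. It therefore suffices to
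show that $F(y)+y(f(y)-A)\leq A$. As $f$ is nonincreasing,
$$F(y)+y(f(y)-A)\leq F(y)+\int_0^y(f(z)-A)\,dz=F(0)<A.$$
Hence $\mi_k(n)\leq e^{An/k}\leq1.573^{n/k}$.

For $k=3$ take $\alpha:=0.142$, let $\eps_j:=0$ for $j\geq8$, and use the
following values. The last row is rounded up.
$$\begin{array}{c|ccccccccc}
j&0&1&2&3&4&5&6&7&8\\\hline
10^4\eps_j&1394&1100&806&512&302&157&64&14&0\\
10^4h(j)&&&&1252&1373&1289&1047&680&213
\end{array}$$
The sequence is convex, and \eqref{seq} can be read off for $3\leq j\leq8$. For
$j\geq9$ we have $h(j)<0$. Thus $\zeta_3\leq e^{0.142}<1.153$.
\end{proof}

\subsection{The case $k=2$}

From now on $k=2$ and $\alpha:=\frac19\ln6=0.19908\ldots$. The members of a link
are now arbitrary nonempty sets. We have
$$h(2)<0.096,\quad h(3)<0.12,\quad h(4)=0.10319\ldots,\quad h(5)<0.059,$$
and $h(j)<0$ for all $j\geq6$, since $4^9<6^7$ and $h$ is decreasing from $j=3$
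on. Put $\beta:=h(4)/2=0.05159\ldots$. The choice of $\alpha$ is equivalent to
the identity
\begin{equation}\label{identity}
2\beta=\alpha-h(2).
\end{equation}

Call an element of $V(\cH)$ \textit{shared} if its degree is at least $2$. Define
$$\eps(\cH):=\left\{\begin{array}{ll}
\alpha&\text{if }|\cH|\leq1,\\
\beta&\text{if }|\cH|=2\text{ and }|V(\cH)|=1,\\
0.1&\text{if }|\cH|=2\text{ and }|V(\cH)|\geq2,\\
0.045&\text{if }|\cH|=3\text{ and no element is shared},\\
0.039&\text{if }|\cH|=3\text{ and some element is shared},\\
0.012&\text{if }|\cH|=4\text{ and at most one element is shared},\\
0&\text{otherwise.}
\end{array}\right.$$
We call a link \textit{tight} if it has the form $\{\{y\},\{y\},\{z\},\{z\}\}$
with $y\neq z$. All links in $K_3\square K_3$ are of this form.

\begin{lemma}\label{two}
The function $\eps$ is $\alpha$-admissible. If $\eps(\cH)=0$ and (A2) holds with
equality for $\cH$, then $\cH$ is tight.
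\end{lemma}

\begin{proof}
Property (A1) is visible from the definition. In particular each element
contributes a nonnegative amount to $T:=T(\cH)$. We verify (A2) according to the
number of members.

\smallskip
\textit{Two members.} If $|V(\cH)|=1$, then $T=\alpha-\beta=\beta+h(2)$ by
\eqref{identity}. Otherwise $T\geq2(\alpha-0.1)>0.198>0.1+h(2)$.

\smallskip
\textit{Three members.} If there is a shared element, it alone gives
$T\geq\alpha-0.039>0.16>0.039+h(3)$. Otherwise there are at least three elements,
and deleting any of them leaves two disjoint members. Then
$T\geq3(0.1-0.045)=0.165>0.045+h(3)$.

\smallskip
\textit{Four members.} Suppose first that at least two elements are shared. Then
$\eps(\cH)=0$, every element contributes a positive amount, and each shared
element contributes at least $\beta$. So $T\geq2\beta=h(4)$. Equality forces
$V(\cH)$ to consist of exactly two elements, both of degree $2$, which means that
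$\cH$ is tight.

Now suppose that at most one element is shared. It is enough to show that
$T\geq0.116$, as $0.012+h(4)<0.116$. If some element has degree at least $3$,
then $T\geq\alpha-0.012>0.18$. If some element has degree $2$, then the two
members avoiding it are disjoint and contain at least two elements of degree $1$.
Hence $T\geq(0.1-0.012)+2(0.039-0.012)=0.142$. If no element is shared, then
$T\geq4(0.045-0.012)=0.132$.

\smallskip
\textit{Five members.} Here $\eps(\cH)=0$. If two elements are shared, then
$T\geq2\cdot0.039>h(5)$. Otherwise each $\cH-y$ also has at most one shared
element, and the definition of $\eps$ shows that $\eps(\cH-y)\geq0.012\deg y$.
The degrees add up to at least $5$, so $T\geq0.06>h(5)$.

\smallskip
\textit{Six or more members.} In this case $T\geq0>h(|\cH|)=\eps(\cH)+h(|\cH|)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}, upper bound and equality]
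Let $c:=e^\alpha=\sqrt[9]{6}$. Theorem \ref{weighted} and Lemma \ref{two} give
$\mi_2(G)\leq c^n$ for every $n$-vertex graph. By Section 3, disjoint unions of
copies of $K_3\square K_3$ attain this bound.

Conversely, let $\mi_2(G)=c^n$ with $n\geq1$. By Observation \ref{product} every
component attains the bound as well, so we may assume that $G$ is connected.
Since $c^n$ is an integer, $9\mid n$.

Every vertex lies in some $2$-DIS, for otherwise Observation \ref{delete} would
give $\mi_2(G)\leq c^{n-1}$. From $1=c^{-n}\mi_2(G)\leq Z(G)\leq1$ we see that
$\eps$ vanishes on all links of all $2$-DISes. Hence all degrees are at least
$4$. The second part of Theorem \ref{weighted} and Lemma \ref{two} now show that
all these links are tight. Thus $G$ is $4$-regular, and for every $2$-DIS $D$,
\begin{itemize}
\item[(1)] each vertex outside $D$ has exactly two neighbors in $D$, whence
$|D|=n/3$;
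\item[(2)] any two vertices of $D$ have either $0$ or $2$ common neighbors.
\end{itemize}

Let $v\in D$. With respect to $D\setminus\{v\}$ in $G_v$, exactly two links
consist of a doubled singleton, and the others are tight. Therefore
$$W(G_v,D\setminus\{v\})=2\beta-\alpha(n-5)=\ln3-\alpha n.$$
As $Z(G_v)\leq1$, the vertex $v$ lies in at most $c^n/3$ of the $2$-DISes. By
(1) this is also the average over all vertices, so every vertex lies in exactly
$c^n/3$ of them.

Fix $v$, and let $y$ be a vertex of $G_v$. Some $2$-DIS contains both $v$ and
$y$. Indeed, otherwise Observation \ref{delete} would give $c^n/3\leq c^{n-6}$,
whereas $c^6>3$. So by (2), every vertex at distance $2$ from $v$ has two
neighbors in $N(v)$ and two neighbors in $G_v$.

Suppose that a vertex $u$ is at distance $3$ from $v$. Let $a$ be a neighbor of
$u$ at distance $2$ from $v$, and let $u'$ be the other neighbor of $a$ in $G_v$.
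A $2$-DIS containing $v$ contains either $a$, or both $u$ and $u'$. We have
$|N[\{v,a\}]|=8$. If $u$ and $u'$ are nonadjacent, then $N[v]$, $N[u]$ and
$\{u'\}$ are pairwise disjoint, so $|N[\{v,u,u'\}]|\geq11$. By Observation
\ref{delete}, the number of $2$-DISes containing $v$ is at most
$$c^{n-8}+c^{n-11}<0.32\,c^n<c^n/3,$$
a contradiction.

Hence every vertex of $G_v$ is at distance $2$ from $v$. At most $12$ edges join
$N(v)$ to $G_v$, so $n\leq5+6$, and thus $n=9$. Now $G_v$ is $2$-regular on four
vertices, that is, a $4$-cycle. There are $c^9/3=2$ $2$-DISes containing $v$, and
they must arise from the two diagonals of this cycle. By (1), each vertex of
$N(v)$ has exactly one neighbor on each diagonal, and therefore exactly one
neighbor in $N(v)$.

As $v$ was arbitrary, every edge of $G$ lies in exactly one triangle and every
vertex lies in exactly two. Regarding the six triangles as vertices, we see that
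$G$ is the line graph of a triangle-free cubic graph on six vertices. The only
such graph is $K_{3,3}$, and its line graph is $K_3\square K_3$.
\end{proof}

\section{Concluding remarks and open problems}

Theorem \ref{main1} gives $\mi_2(n)$ exactly when $9\mid n$, and within a factor
of $1.061$ for all $n\geq120$. We have not determined the exact value for large
$n$ in the other residue classes. By the computation in Section 3, this remaining
part of Nagy's conjecture would follow from a positive answer to the next
question.

\begin{problem}
Does every connected $n$-vertex graph other than $K_3\square K_3$ and
$K_4\square K_4$ have at most $0.943\cdot6^{n/9}$ $2$-DISes?
\end{problem}

For $k\geq3$ the value of $\zeta_k$ is still unknown. Theorems \ref{main2} and
\ref{gkmpv} show that
$$1.489<\lim_{k\to\infty}\zeta_k^k\leq1.573.$$

\begin{problem}\label{all}
Is $\zeta_k^k\leq6^{2/9}$ for every $k$? Is $\zeta_3=\sqrt[16]{8}$?
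\end{problem}

\begin{remark}
No choice of $\eps$ in Theorem \ref{weighted} can settle Problem \ref{all} for
$k\geq3$. Let $\cH_1$ consist of $k$ copies of a $(k-1)$-set, and let $\cH_2$ be
the union of two such links on disjoint sets. Condition (A2) for $\cH_1$ gives
$\eps(\cH_1)\leq2\alpha-\frac1k\ln2$, and then (A2) for $\cH_2$ gives
$$k\alpha\geq\frac{k\ln12-\ln4}{6k-3}.$$
The right side equals $\frac29\ln6$ for $k=2$ and is strictly increasing in $k$.
\end{remark}

\end{document}
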